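\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OWDI}{\ensuremath{\mathsf{OWDI}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\BPP}{\ensuremath{\mathsf{BPP}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\ba}{\mathbf{a}}
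\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\title{An Approximation Scheme for the Philosopher Benchmark\\ with Divisible Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online welfare maximization with divisible items, $n$ players with independent random valuations arrive in a fixed order, and each must immediately be given a fractional bundle of $m$ items. For monotone concave DR-submodular valuations, Oliveira, Singh, and Singla gave a polynomial-time $2/3$-approximation to the optimal online policy (the philosopher).

\smallskip
We improve this ratio to $1-\eps$ for every fixed $\eps>0$. Our algorithm is randomized, uses only value queries, and runs in time $(N/\eps)^{O(\eps^{-2}\log(1/\eps))}$, where $N$ is the total number of items and types. It averages a constant number of virtual auctions, each of which obtains its prices by simulating the earlier ones. Without DR-submodularity, the same method gives a $(1-\eps)$-approximation for all monotone concave valuations in quasi-polynomial time.

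\smallskip
We also show that approximating the philosopher to inverse-polynomial accuracy is \PSPACE-hard, even for budget-additive valuations with $0/1$ coefficients. Hence there is no fully polynomial scheme unless $\BPP=\PSPACE$. Under the randomized Exponential Time Hypothesis, the exponent in our running time must be at least a fixed power of $1/\eps$.
\end{abstract}

\section{Introduction}

Suppose that one unit of each of $m$ divisible items is to be shared among $n$ players who arrive in a known order. The valuation $V_i$ of player $i$ is drawn independently from a known distribution. We learn it when the player arrives, and must then commit to a bundle $\bx_i\in[0,1]^m$ taken from what is left. We want $\E[\sum_i V_i(\bx_i)]$ to be large. Oliveira, Singh, and Singla~\cite{OSS26} call this problem \emph{Online Welfare with Divisible Items} (\OWDI). They study it for valuations that are monotone, concave, and DR-submodular, that is, have diminishing returns.

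Against the \emph{prophet}, who sees all valuations in advance, they show that the best possible ratio is $1/2$. The other natural benchmark is the \emph{philosopher}, the best online policy with unlimited computation. Against the philosopher they achieve $2/3$ in polynomial time by rounding a concave relaxation, and to our knowledge this was the best ratio known. Their relaxation leaves little room for improvement: they prove that its gap is at most $3/4$ and outline a bound of about $0.719$. On the negative side, they show that computing an exactly optimal policy is $\#\mathsf{P}$-hard.

With indivisible items, some constant loss against the philosopher is unavoidable. Submodular valuations face a $1-1/e$ barrier in the value-oracle model~\cite{MSV08}, and even for matching there is a constant below $1$ that is \PSPACE-hard to achieve~\cite{PPSW21}. This leads to the question we answer here.
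\begin{quote}
Must an efficient algorithm lose a constant fraction of the philosopher's welfare when the items are divisible?
\end{quote}

\subsection{Our Contribution and Techniques}

The answer is no. Write $\OPT$ for the philosopher's expected welfare, and $N$ for the number of items plus the total support size of the distributions.

\begin{theorem}\label{thm:main}
For \OWDI{} with monotone concave DR-submodular valuations and any $\eps\in(0,1/2]$, there is a randomized online algorithm with expected welfare at least $(1-\eps)\OPT$ and running time $(N/\eps)^{O(\eps^{-2}\log(1/\eps))}$.
\end{theorem}

The algorithm respects the supplies with probability one. It makes no assumption on the range of the values or the size of the demands. There are three ingredients.

\medskip\noindent\textbf{(1) A repeated auction.}
We do not use a compact relaxation. Instead, each arriving player takes part in $T$ virtual auctions with unlimited supply and is offered the average of the $T$ purchases. The price of an item in auction $t$ grows exponentially, up to a cap, with its excess demand so far. This includes demand in auctions $1,\dots,t-1$ from players who have \emph{not yet arrived}, so we charge the conditional expectation of the price. The philosopher is also online, so its expected bill does not change when a price is replaced by its conditional expectation. This lets a potential argument compare each auction directly with the philosopher.

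\medskip\noindent\textbf{(2) Prices by recursive simulation.}
We estimate the prices of auction $t$ by running the first $t-1$ auctions on sampled futures. Recursive simulation of this kind was used in~\cite{CG18,CCG25,ZJ25,AAIKS26}. Each level of recursion multiplies the running time by a polynomial, so we need $T$ to be independent of $n$ and $m$.

\medskip\noindent\textbf{(3) A small reserve bounds the marginal values.}
The number of auctions is logarithmic in $\Lambda/\OPT$, where $\Lambda$ bounds the expected sum, over the items, of the largest marginal value for the item. This ratio can be arbitrarily large. We show that, under DR-submodularity, handing out a greedily chosen $O(\eps)$ fraction of the supply brings it down to $O(\eps^{-2})$. Then $T=O(\eps^{-2}\log(1/\eps))$ auctions suffice.

\medskip
The natural next goal would be a running time polynomial in $1/\eps$. Our second result rules this out.

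\begin{theorem}\label{thm:hard}
It is \PSPACE-hard to distinguish \OWDI{} instances with $\OPT=m$ from those with $\OPT\le m-1/2$, even if all distributions are uniform and all valuations have the form $\min\{B,\sum_{j\in J}x_j\}$. Consequently, for such instances:
\begin{enumerate}[label=(\roman*),nosep]
\item no randomized $(1-\eps)$-approximation runs in time $\poly(N/\eps)$, unless $\BPP=\PSPACE$;
\item for some constant $c>0$, none runs in time $(N/\eps)^{O(\eps^{-c})}$, unless the randomized Exponential Time Hypothesis fails.
\end{enumerate}
\end{theorem}

The obstacle to a hardness proof is that a fractional policy cannot be forced to make discrete choices. We therefore encode a game in which fractional play is useless: the interactive proof for \PSPACE{} over a small field. There the prover's past moves matter only through one of polynomially many states, and a fractional policy amounts to a randomized prover.

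Finally, diminishing returns affect only the running time of our method.

\begin{theorem}\label{thm:concave}
For \OWDI{} with arbitrary monotone concave valuations and any $\eps\in(0,1/2]$, there is a randomized online algorithm with expected welfare at least $(1-\eps)\OPT$ and running time $(N/\eps)^{O(\eps^{-2}\log(nm/\eps))}$.
\end{theorem}

The algorithm of~\cite{OSS26} is deterministic and far faster than ours. We do not know whether Theorem~\ref{thm:main} holds with running time $f(\eps)\poly(N)$, or whether Theorem~\ref{thm:concave} holds with polynomial running time for fixed $\eps$.

\subsection{Related Work}

\noindent\emph{Philosopher inequalities:}
For matching with indivisible items, Papadimitriou et al.~\cite{PPSW21} were the first to beat $1/2$, and Braverman et al.~\cite{BDPSW25} reached $0.678$. Sun, Tang, and Wang~\cite{STW26} beat $1/2$ for submodular valuations. Teng and Yang~\cite{TY26} proved APX-hardness for matching even with i.i.d.\ arrivals. Approximation schemes are known for special constraints, such as laminar matroids of constant depth~\cite{ANSS19}. For divisible items, the follow-up work of Chawla and Dang~\cite{CD26} concerns the prophet benchmark with sample access.

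\medskip\noindent\emph{Recursive simulation:}
Chen and Goldberg~\cite{CG18} used nested simulation to approximate optimal stopping under general correlations. AmaniHamedani et al.~\cite{AAIKS26} obtained multiplicative guarantees for that problem. They iterate on dual martingales in the sense of~\cite{Rog02,HK04} and use importance sampling to catch rare large values. Closest to our algorithm are the on-the-fly gradient methods of Cetin, Chen, and Goldberg~\cite{CCG25} for online packing and of Zhang and Jaillet~\cite{ZJ25} for multistage convex programs. Both allow correlated arrivals. The first has additive error $\eps n$ for normalized instances with sparse columns, and the error of the second depends on norms of the problem data. In \OWDI{}, each player may value every item and $\OPT$ may be tiny compared with $n$ times the largest value, so these bounds do not give a multiplicative guarantee.

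\medskip\noindent\emph{Exponential prices and greedy methods:}
Exponential potentials are a standard tool for offline and online packing~\cite{PST95,AAP93,DJSW19}. Our reserve is built by a finite-difference version of continuous greedy~\cite{CCPV11}. We bound a maximum by a threshold plus surpluses, as in the classical prophet inequality~\cite{SC84}.

\medskip\noindent\emph{Hardness of stochastic optimization:}
Our reduction uses Shen's version~\cite{She92} of the protocol of~\cite{LFKN92,Sha92}. Proof systems were applied to the hardness of stochastic problems by Condon et al.~\cite{CFLS97}. Dyer and Stougie~\cite{DS06} proved that multistage stochastic programming is \PSPACE-hard when the distributions depend on earlier decisions, and conjectured the same without this dependence. The instances of Theorem~\ref{thm:hard} are multistage linear programs whose random data are independent of one another and of the decisions, so the theorem covers that case. We are not aware of an earlier proof.

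\section{Model and Marginal Bounds}\label{sec:model}

We first fix notation, and then define the quantity that controls the number of auctions.

\subsection{Model}

Player $i\in[n]$ has type $\omega_i=k\in[d_i]$ with probability $p_{i,k}$, independently of the other players, and then has valuation $V_i=v_{i,k}$. We call $\omega=(\omega_1,\dots,\omega_n)$ the \emph{profile}, and write $\omega_{\le i}$ and $\omega_{>i}$ for its prefix and suffix. Let $N=m+\sum_i d_i$.

\medskip\noindent\textbf{Benchmark.}
An \emph{online rule} gives each player $i$ a bundle $\bx_i\in[0,1]^m$ that depends only on $\omega_{\le i}$. It has \emph{load} at most $B$ if $\sum_i x_{i,j}\le B$ for every item $j$ and every profile. A \emph{policy} is an online rule of load at most $1$, and $\OPT$ is the maximum of $\E[\sum_iV_i(\bx_i)]$ over all policies. A randomized policy is a mixture of policies, so its expected welfare is also at most $\OPT$.

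\medskip\noindent\textbf{Valuations.}
Every valuation $v:[0,1]^m\to\R_+$ is continuous, monotone, and concave. Unless we say otherwise it is normalized, meaning $v(\zero)=0$. It is \emph{DR-submodular} if
\begin{equation}\label{eq:DR}
v(\bx+\bz)-v(\bx)\ \ge\ v(\by+\bz)-v(\by)
\qquad\text{whenever }\zero\le\bx\le\by\le\by+\bz\le\one .
\end{equation}

\medskip\noindent\textbf{Computational model.}
The probabilities are given explicitly and the valuations by value oracles. Our upper bounds count arithmetic operations, random draws, and value queries. We need one optimization routine, which the ellipsoid method provides~\cite[Section~4.3]{GLS88}: a continuous concave function on $[0,1]^m$ whose values vary by at most a known amount $\Delta$ can be maximized deterministically, up to additive error $\zeta\Delta$, with $\poly(m,\log(1/\zeta))$ operations and evaluations. The lower bounds of Theorem~\ref{thm:hard} refer to the usual bit model. We comment on precision at the end of Section~\ref{sec:potential}.

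\subsection{Marginal Bounds}

\begin{definition}[Marginal bound]
A \emph{marginal bound} consists of numbers $\tau_j\ge0$ and $\beta_{i,k,j}\ge 0$ such that, for all $i,k$ and all $\zero\le\bx'\le\bx\le\one$,
\begin{equation}\label{eq:marg}
v_{i,k}(\bx)-v_{i,k}(\bx')\ \le\ \sum_{j}(\tau_j+\beta_{i,k,j})(x_j-x'_j).
\end{equation}
The \emph{mass} of $(\tau,\beta)$ is $\Lambda=\sum_j\tau_j+\sum_{i,k,j}p_{i,k}\beta_{i,k,j}$.
\end{definition}

Given a marginal bound, define the \emph{weight} of item $j$ and its conditional expectations by
\[
W_j(\omega)=\tau_j+\sum_{i}\beta_{i,\omega_i,j},
\qquad
\overline W_{i,j}=\E[W_j\mid\omega_{\le i}].
\]
Taking an amount $s$ of item $j$ away from any player costs at most $sW_j$ in welfare. Also, $\sum_j\E[W_j]=\sum_j\E[\overline W_{i,j}]=\Lambda$ for every $i$.

\section{Philosopher Inequalities}\label{sec:phi}

Both of our algorithms rest on the following theorem. It allows a slightly enlarged supply and has an additive error proportional to the mass. The exponent of its running time depends only logarithmically on that error.

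\begin{theorem}\label{thm:auction}
Consider an instance with monotone concave valuations, not necessarily normalized, together with a marginal bound of mass $\Lambda$. For any $\eta\in(0,1/8]$ and $\kappa\in(0,1/2]$, there is a randomized online rule with load at most $1+5\eta$, expected welfare at least $\OPT-3\kappa\Lambda$, and running time $(N/\kappa)^{O(\eta^{-2}\log(1/\kappa))}$.
\end{theorem}

We prove Theorem~\ref{thm:auction} in Sections~\ref{sec:auction} and~\ref{sec:potential}. Section~\ref{sec:reserve} obtains a marginal bound of small mass from DR-submodularity. Sections~\ref{sec:main} and~\ref{sec:concave} then deduce Theorems~\ref{thm:main} and~\ref{thm:concave}.

\subsection{The Repeated Auction}\label{sec:auction}

Set
\[
T=\lceil\eta^{-2}\ln(1/\kappa)\rceil,\qquad
S=\lceil (n/\kappa)^2\rceil,\qquad
c=1+4\eta,\qquad
\sigma(z)=\min\{1,e^{\eta z}\}.
\]
Before any player arrives, we draw profiles $\xi^{t,i,s}$ for $t\in[T]$, $i\in[n]$, and $s\in[S]$. They are independent copies of $\omega$. We call them the \emph{seed}; the algorithm uses no other randomness.

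Fix the seed. We define the purchase $\by^t_i(\omega)\in[0,1]^m$ of player $i$ in auction $t$ for all profiles $\omega$ at once, by induction on $(t,i)$ in lexicographic order. Let
\[
\ell^t_{i,j}(\omega)=\sum_{i'<i}y^t_{i',j}(\omega),
\qquad
Z^t_j(\omega)=-\eta T+\sum_{t'=1}^{t}\Big(\sum_{i=1}^n y^{t'}_{i,j}(\omega)-c\Big).
\]
Thus $\ell^t_{i,j}$ is the amount of item $j$ sold before player $i$ in auction $t$, and $Z^t_j$ is a shifted excess demand over the first $t$ auctions. The price we would like to charge is
\begin{equation}\label{eq:price}
\pi^t_{i,j}=\E_\omega\big[\,W_j\,\sigma(Z^{t-1}_j+\ell^t_{i,j}+1)\ \big|\ \omega_{\le i}\big].
\end{equation}

Plain sampling estimates this price badly, since most of $\E[W_j]$ may come from very rare types. We therefore force each future type in turn. For a profile $\xi$, let $\xi[i'\!\to\!k]$ be $\xi$ with coordinate $i'$ replaced by $k$. For given $t$, $i$, and $\omega$, define
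\begin{align}
G_j(\xi)&=\sigma\big(Z_j^{t-1}(\omega_{\le i},\xi_{>i})+\ell^t_{i,j}(\omega)+1\big),\notag\\
X_j(\xi)&=\Big(\tau_j+\sum_{i'\le i}\beta_{i',\omega_{i'},j}\Big)G_j(\xi)
+\sum_{i'>i}\sum_{k}p_{i',k}\,\beta_{i',k,j}\,G_j(\xi[i'\!\to\!k]).\label{eq:est}
\end{align}
Step~1 of Algorithm~\ref{alg:auction} completes the inductive definition of $\by^t_i$.

\begin{algorithm}[ht]
\caption{Repeated-Auction$(\tau,\beta,\eta,\kappa)$}\label{alg:auction}
Draw the seed. On the arrival of player $i$:
\begin{enumerate}[rightmargin=2em,itemsep=2pt]
\item For $t=1,\dots,T$:
\begin{enumerate}[nosep]
\item Set $\hat\pi^t_{i,j}=\frac1S\sum_{s=1}^S X_j(\xi^{t,i,s})$ for every item $j$. The values of $Z^{t-1}$ in \eqref{eq:est} are computed recursively, with the same seed.
\item Deterministically find $\by^t_i\in[0,1]^m$ that maximizes $V_i(\by)-\sum_j\hat\pi^t_{i,j}y_j$ up to additive error $\frac{\kappa}{n}\sum_j\overline W_{i,j}$.
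\end{enumerate}
\item Let $\bar\by_i=\frac1T\sum_t\by^t_i$. Give player $i$ the bundle $\by_i$ defined by
$y_{i,j}=\min\{\bar y_{i,j},\ 1+5\eta-\sum_{i'<i}y_{i',j}\}$.
\end{enumerate}
\end{algorithm}

The function $Z^{t-1}$ depends on a whole profile, but player $i$ evaluates it only at profiles whose suffix comes from the seed or is forced. By induction, $\by^t_i$ therefore depends on $\omega$ only through $\omega_{\le i}$. So for every seed, each auction and the final allocation are online rules.

The analysis uses the potential
\[
\Phi^t=\sum_jW_j\,\phi(Z^t_j),\qquad\text{where }\ \phi(z)=\int_{-\infty}^z\sigma(s)\,ds .
\]
The next lemma says that each auction earns the philosopher's welfare and also pays for the increase in potential. Expectations without a subscript are over both the profile and the seed.

\begin{lemma}[Potential Lemma]\label{lem:potential}
For every $t\in[T]$,
\[
\E\Big[\sum_iV_i(\by^t_i)\Big]\ \ge\ \OPT+\E[\Phi^t-\Phi^{t-1}]-2\kappa\Lambda .
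\]
\end{lemma}

We postpone its proof and first derive the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:auction}]
Step~2 keeps the load at most $1+5\eta$.

To bound the welfare, let $L_j=\sum_i\bar y_{i,j}$. Then $Z^T_j=T(L_j-1-5\eta)$. Since $\phi(z)\ge z_+:=\max\{z,0\}$,
\[
\Phi^T\ \ge\ T\sum_jW_j\,(L_j-1-5\eta)_+ .
\]
At the start, $\phi(Z^0_j)=e^{-\eta^2T}/\eta\le\kappa/\eta\le\kappa T$, because $\eta T\ge 8\ln 2>1$. Hence $\E[\Phi^0]\le\kappa T\Lambda$. We average Lemma~\ref{lem:potential} over $t$ and use the concavity of $V_i$ to get
\begin{equation}\label{eq:avg}
\E\Big[\sum_iV_i(\bar\by_i)\Big]\ \ge\ \OPT+\E\Big[\sum_jW_j\,(L_j-1-5\eta)_+\Big]-3\kappa\Lambda .
\end{equation}
Step~2 removes a total of exactly $(L_j-1-5\eta)_+$ of item $j$ from the bundles $\bar\by_i$. By \eqref{eq:marg}, this costs at most $\sum_jW_j(L_j-1-5\eta)_+$ in welfare. Subtracting from \eqref{eq:avg} gives $\E[\sum_iV_i(\by_i)]\ge\OPT-3\kappa\Lambda$.

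It remains to bound the running time. Since $0\le G_j\le 1$, we have
\begin{equation}\label{eq:range}
0\le X_j(\xi)\le\overline W_{i,j}\qquad\text{for all }\xi .
\end{equation}
Together with \eqref{eq:marg}, this shows that the objective in Step~1(b) varies by at most $2\sum_j\overline W_{i,j}$. That step therefore takes time $\poly(m,\log(n/\kappa))$. Let $C_t$ be the time needed to run auctions $1,\dots,t$ on a given complete profile. In auction $t$, each player evaluates $Z^{t-1}$ on at most $SN$ profiles, so
\[
C_t\le(1+nSN)\,C_{t-1}+\poly(N,S,T).
\]
Hence $C_T=(N/\kappa)^{O(T)}$. The online execution performs the same computations on the realized profile, ordered by player instead of by auction.
\end{proof}

\subsection{Proof of the Potential Lemma}\label{sec:potential}

We need two claims. The first bounds the error of the estimated prices.

\begin{claim}\label{cla:sample}
For every $t$, we have $\E\big[\sum_{i,j}|\hat\pi^t_{i,j}-\pi^t_{i,j}|\big]\le\kappa\Lambda$.
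\end{claim}
\begin{proof}
Fix $i$ and $j$. Condition on $\omega_{\le i}$ and on all samples $\xi^{t',i',s}$ with $(t',i')$ lexicographically before $(t,i)$. This determines the function $Z^{t-1}_j$ and the number $\ell^t_{i,j}$, and hence also $G_j$, $X_j$, and $\pi^t_{i,j}$. The samples $\xi^{t,i,1},\dots,\xi^{t,i,S}$ are still independent random profiles.

The coordinates of a random profile $\xi$ are independent, so for $i'>i$,
\[
\E_\xi\big[\beta_{i',\xi_{i'},j}\,G_j(\xi)\big]=\sum_kp_{i',k}\,\beta_{i',k,j}\,\E_\xi\big[G_j(\xi[i'\!\to\!k])\big].
\]
Therefore $\E_\xi[X_j(\xi)]=\E_\xi[W_j(\omega_{\le i},\xi_{>i})\,G_j(\xi)]=\pi^t_{i,j}$. Thus $\hat\pi^t_{i,j}$ has conditional mean $\pi^t_{i,j}$. By \eqref{eq:range}, its conditional standard deviation is at most $\overline W_{i,j}/\sqrt S\le\kappa\overline W_{i,j}/n$. Removing the conditioning gives $\E|\hat\pi^t_{i,j}-\pi^t_{i,j}|\le\kappa\,\E[W_j]/n$, and we sum over $i$ and $j$.
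\end{proof}

The second claim is deterministic and concerns a single item. It compares the bill of an arbitrary sequence of purchases with the bill of a feasible one.

\begin{claim}\label{cla:path}
Let $z\in\R$, let $y_1,\dots,y_n\in[0,1]$, and let $x_1,\dots,x_n\ge0$ satisfy $\sum_ix_i\le1$. Put $\ell_i=\sum_{i'<i}y_{i'}$ and $Y=\sum_iy_i$. Then
\[
\sum_i\sigma(z+\ell_i+1)\,(y_i-x_i)\ \ge\ \phi(z+Y-c)-\phi(z).
\]
\end{claim}
\begin{proof}
Since $\sigma$ is nondecreasing and $y_i\le 1$,
\begin{equation}\label{eq:ours}
\sum_i\sigma(z+\ell_i+1)\,y_i\ \ge\ \sum_i\int_{z+\ell_i}^{z+\ell_i+y_i}\sigma(s)\,ds\ =\ \phi(z+Y)-\phi(z).
\end{equation}
Next, $\sigma(s+h)\le e^{\eta h}\sigma(s)$ for all $h\ge0$. Since $\eta\le 1/8$, we also have
$e^{\eta(1+c)}\le e^{5\eta/2}\le1+\frac52\eta+\frac{25}{4}\eta^2\le c$. Hence
\begin{equation}\label{eq:theirs}
\sum_i\sigma(z+\ell_i+1)\,x_i\ \le\ \sigma(z+Y+1)\ \le\ c\,\sigma(z+Y-c)\ \le\ \phi(z+Y)-\phi(z+Y-c).
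\end{equation}
Subtracting \eqref{eq:theirs} from \eqref{eq:ours} proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
Let $\bx^*$ be an optimal policy. In Step~1(b), player $i$ could have bought $\bx^*_i$. Since $|y^t_{i,j}-x^*_{i,j}|\le1$, it follows that
\[
V_i(\by^t_i)\ \ge\ V_i(\bx^*_i)+\sum_j\pi^t_{i,j}(y^t_{i,j}-x^*_{i,j})
-\sum_j|\hat\pi^t_{i,j}-\pi^t_{i,j}|-\frac\kappa n\sum_j\overline W_{i,j}.
\]
Sum over $i$, take expectations, and apply Claim~\ref{cla:sample}:
\begin{equation}\label{eq:best}
\E\Big[\sum_iV_i(\by^t_i)\Big]\ \ge\ \OPT+\sum_{j}\E\Big[\sum_i\pi^t_{i,j}(y^t_{i,j}-x^*_{i,j})\Big]-2\kappa\Lambda .
\end{equation}
Now fix the seed. Both $y^t_{i,j}$ and $x^*_{i,j}$ are functions of $\omega_{\le i}$. This is where we use that the benchmark is online. By \eqref{eq:price} and the tower property,
\begin{align*}
\E_\omega\Big[\sum_i\pi^t_{i,j}(y^t_{i,j}-x^*_{i,j})\Big]
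&=\E_\omega\Big[W_j\sum_i\sigma(Z^{t-1}_j+\ell^t_{i,j}+1)\,(y^t_{i,j}-x^*_{i,j})\Big]\\
&\ge\E_\omega\big[W_j\,\big(\phi(Z^t_j)-\phi(Z^{t-1}_j)\big)\big].
\end{align*}
The inequality is Claim~\ref{cla:path}, applied to each profile with $z=Z^{t-1}_j$. We sum over $j$, average over the seed, and substitute into \eqref{eq:best}.
\end{proof}

The proof does not rely on exact real arithmetic. An error of $\kappa/n$ in each evaluation of $\sigma$ adds only $\kappa\Lambda$ to the bound of Claim~\ref{cla:sample}. The purchases can be rounded to $O(\log(n/\kappa))$ bits per coordinate within the tolerance of Step~1(b). So the numbers do not grow along the recursion.

\subsection{Reducing DR-Submodular Valuations to Bounded Marginals}\label{sec:reserve}

An instance need not have a marginal bound of small mass. For example, a single player with valuation $\min\{1,\sum_jx_j\}$ has $\OPT=1$ but forces $\Lambda\ge m$. However, these marginals vanish once the player holds $1/m$ of every item. The next lemma shows that a small reserve of this kind always exists.

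\begin{lemma}[Reserve Lemma]\label{lem:reserve}
Suppose that the valuations are DR-submodular, and let $\delta\in(0,1)$. In time $\poly(N)$ one can find bundles $\ba_{i,k}\in[0,\delta]^m$ and nonnegative numbers $(\tau,\beta)$ such that, with $F(\ba)=\sum_{i,k}p_{i,k}v_{i,k}(\ba_{i,k})$:
\begin{enumerate}[label=(\roman*),nosep]
\item $\sum_{i,k}p_{i,k}\,a_{i,k,j}\le\delta$ for every item $j$;
\item inequality \eqref{eq:marg} holds whenever $\ba_{i,k}\le\bx'\le\bx\le\one$;
\item the mass of $(\tau,\beta)$ is at most $3F(\ba)/\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=\delta/(3n)$. We build bundles $\ba^0\le\ba^1\le\dots\le\ba^n$, starting from $\ba^0_{i,k}=\gamma\one$. Given $\ba^r$, define the backward differences
\[
g^r_{i,k,j}=\frac{v_{i,k}(\ba^r_{i,k})-v_{i,k}(\ba^r_{i,k}-\gamma\be_j)}{\gamma}\ \ge 0 .
\]
For $r<n$ and each item $j$, list the pairs $(i,k)$ in nonincreasing order of $g^r_{i,k,j}$. Let $A^r_j$ be the shortest prefix of this list whose probabilities $p_{i,k}$ sum to at least $1$. It exists because the total is $n$, and its probabilities sum to at most $2$. Obtain $\ba^{r+1}$ from $\ba^r$ by adding $\gamma$ to $a^r_{i,k,j}$ for every $j$ and every $(i,k)\in A^r_j$.

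We output $\ba=\ba^n$. Its entries are at most $(n+1)\gamma\le\delta$. Moreover, $\sum_{i,k}p_{i,k}a_{i,k,j}\le n\gamma+2n\gamma=\delta$, which is (i).

To choose $(\tau,\beta)$, put
\[
\Gamma^r=\sum_j\sum_{(i,k)\in A^r_j}p_{i,k}\,g^r_{i,k,j},
\qquad
H^r=\sum_{i,k,j}p_{i,k}\,g^r_{i,k,j}.
\]
Lowering coordinates one at a time and applying \eqref{eq:DR} shows that, for every valuation $v$, every $J\subseteq[m]$, and $\gamma\one\le\bx\le\one$,
\begin{equation}\label{eq:drop}
v(\bx)-v\Big(\bx-\gamma\sum_{j\in J}\be_j\Big)\ \ge\ \sum_{j\in J}\big(v(\bx)-v(\bx-\gamma\be_j)\big).
\end{equation}
With $\bx=\gamma\one$ and $J=[m]$, this gives $F(\ba^0)\ge\gamma H^0$. By \eqref{eq:DR} we also have $g^{r+1}\le g^r$ entrywise. So \eqref{eq:drop} with $\bx=\ba^{r+1}_{i,k}$ gives
\[
F(\ba^{r+1})-F(\ba^r)\ \ge\ \gamma\sum_j\sum_{(i,k)\in A^r_j}p_{i,k}\,g^{r+1}_{i,k,j}
\ \ge\ \gamma\,\Gamma^r-\gamma\,(H^r-H^{r+1}).
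\]
Adding these inequalities yields $F(\ba)\ge\gamma\sum_{r=0}^{n-1}\Gamma^r$. Fix the index $r<n$ with the smallest $\Gamma^r$, so that $\Gamma^r\le F(\ba)/(n\gamma)=3F(\ba)/\delta$. Define
\[
\tau_j=\min_{(i,k)\in A^r_j}g^r_{i,k,j},
\qquad
\beta_{i,k,j}=(g^r_{i,k,j}-\tau_j)_+ .
\]
Then $\beta_{i,k,j}=0$ for $(i,k)\notin A^r_j$. The probabilities in $A^r_j$ sum to at least $1$, so the mass is
\[
\sum_j\Big(\tau_j+\sum_{(i,k)\in A^r_j}p_{i,k}\,(g^r_{i,k,j}-\tau_j)\Big)\ \le\ \Gamma^r .
\]
This proves (iii).

For (ii), let $\ba^r_{i,k}\le\ba_{i,k}\le\bx'\le\bx\le\one$, and raise the coordinates of $\bx'$ to those of $\bx$ one at a time. Using first \eqref{eq:DR} and then concavity along $\be_j$,
\[
v_{i,k}(\bx)-v_{i,k}(\bx')
\ \le\ \sum_j\Big(v_{i,k}\big(\ba^r_{i,k}+(x_j-x'_j)\be_j\big)-v_{i,k}(\ba^r_{i,k})\Big)
\ \le\ \sum_jg^r_{i,k,j}\,(x_j-x'_j).
\]
Finally, $g^r_{i,k,j}\le\tau_j+\beta_{i,k,j}$.
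\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Set $\eta=\eps/10$, $\theta=1-7\eta$, and $\kappa=\eta^3/18$. Apply Lemma~\ref{lem:reserve} with $\delta=\eta^2$, and write $\ba_i=\ba_{i,\omega_i}$ for the reserve of the realized type.

\medskip\noindent\textbf{Handing out the reserve.}
The total reserve is small only in expectation, so we cut it off. Let $\hat a_{i,j}$ be the $j$th coordinate of $\ba_i$ if $\sum_{i'<i}a_{i',\omega_{i'},j}\le\eta$, and let $\hat a_{i,j}=0$ otherwise. Then $\hat\ba$ is an online rule of load at most $\eta+\delta\le2\eta$. By part~(i) of the lemma, Markov's inequality, and independence, each coordinate is kept with probability at least $1-\eta$ conditional on $\omega_i$.

We now argue as in the decomposition lemma of~\cite{OSS26}. Build $\ba_i$ from $\zero$ one coordinate at a time, and let $\Delta_j\ge 0$ be the increase of $V_i$ at step $j$. These numbers depend only on $\omega_i$ and sum to $V_i(\ba_i)$. By \eqref{eq:DR}, $V_i(\hat\ba_i)$ is at least the sum of $\Delta_j$ over the kept coordinates. Therefore
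\begin{equation}\label{eq:reserve}
\E\Big[\sum_iV_i(\hat\ba_i)\Big]\ \ge\ (1-\eta)F(\ba).
\end{equation}
Since $\hat\ba$ is a policy, this also shows that $F(\ba)\le2\,\OPT$.

\medskip\noindent\textbf{Auctioning the rest.}
Define $u_{i,k}(\by)=v_{i,k}(\ba_{i,k}+\theta\by)$ for $\by\in[0,1]^m$. This is well defined because $\delta+\theta\le1$. The functions $u_{i,k}$ are monotone and concave. By parts~(ii) and~(iii) of the lemma, they have a marginal bound of mass $\Lambda\le6\,\OPT/\eta^2$. Also $u_{i,k}(\by)\ge v_{i,k}(\theta\by)\ge\theta\,v_{i,k}(\by)$, so the optimal online welfare for these valuations is at least $\theta\,\OPT$. Theorem~\ref{thm:auction} gives a randomized online rule $\by$ of load at most $1+5\eta$ with
\begin{equation}\label{eq:rest}
\E\Big[\sum_iV_i(\ba_i+\theta\by_i)\Big]\ \ge\ \theta\,\OPT-3\kappa\Lambda\ \ge\ (1-8\eta)\OPT .
\end{equation}

\medskip\noindent\textbf{The final policy.}
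Player $i$ receives $\bx_i=\hat\ba_i+\theta\by_i$. The load is at most $2\eta+(1-7\eta)(1+5\eta)\le1$. By \eqref{eq:DR},
\[
V_i(\bx_i)\ \ge\ V_i(\ba_i+\theta\by_i)-\big(V_i(\ba_i)-V_i(\hat\ba_i)\big).
\]
By \eqref{eq:reserve} and \eqref{eq:rest}, the expected welfare is thus at least
\[
(1-8\eta)\OPT-\eta F(\ba)\ \ge\ (1-10\eta)\OPT\ =\ (1-\eps)\OPT .
\]
The running time follows from Theorem~\ref{thm:auction}, since $\eta=\Theta(\eps)$ and $\kappa=\Theta(\eps^3)$. \qed

\subsection{Proof of Theorem~\ref{thm:concave}}\label{sec:concave}

Without DR-submodularity we use a uniform reserve. Keep $\eta=\eps/10$ and $\theta=1-7\eta$, and let $u_{i,k}(\by)=v_{i,k}(\frac\eta n\one+\theta\by)$. If $x_j\ge\eta/n$, $h\ge0$, and $\bx+h\be_j\le\one$, then concavity along $\be_j$ gives
\[
v_{i,k}(\bx+h\be_j)-v_{i,k}(\bx)\ \le\ h\,\frac{v_{i,k}(\bx)-v_{i,k}(\bx-x_j\be_j)}{x_j}\ \le\ h\,\frac n\eta\,v_{i,k}(\one).
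\]
So $\tau_j=0$ and $\beta_{i,k,j}=n\,v_{i,k}(\one)/\eta$ form a marginal bound for the functions $u_{i,k}$. Giving everything to player $i$ is a policy, so $\E[V_i(\one)]\le\OPT$. The mass is therefore $\Lambda\le mn^2\,\OPT/\eta$.

Apply Theorem~\ref{thm:auction} to the functions $u_{i,k}$ with $\kappa=\eta^2/(mn^2)$, and give player $i$ the bundle $\frac\eta n\one+\theta\by_i$. The load is at most $\eta+\theta(1+5\eta)\le1$. As before $u_{i,k}\ge\theta v_{i,k}$, so the expected welfare is at least $\theta\,\OPT-3\kappa\Lambda\ge(1-\eps)\OPT$. The running time follows from $\log(1/\kappa)=O(\log(nm/\eps))$. \qed

\section{Hardness}\label{sec:hard}

We prove Theorem~\ref{thm:hard} by way of a one-player game on an explicit graph.

\begin{definition}[Walk game]
A \emph{walk game} has independent coins $r_1,\dots,r_R$, each uniform on an explicitly listed finite set. It is played on a directed acyclic graph with a start node $s$ that has no incoming arcs and a goal node $\top\ne s$ that has no outgoing arcs.

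Each node $u$ has a \emph{stage} $\st(u)\in\{0,\dots,R\}$. Stages are nondecreasing along arcs, and $\st(s)=0$. A node $u\notin\{s,\top\}$ may carry one \emph{guard}, which is a condition ``$r_t=\rho$'' with $t\le\st(u)$. A node is \emph{closed} if it has a guard that fails, and \emph{open} otherwise.

A walker starts at $s$. At node $u$ the walker sees $r_1,\dots,r_{\st(u)}$ and chooses an outgoing arc. The walker wins by reaching $\top$ without visiting a closed node. The \emph{value} of the game is the largest achievable probability of winning.
\end{definition}

\begin{lemma}\label{lem:embed}
From a walk game of value $\alpha$ one can construct in polynomial time an \OWDI{} instance with $m$ items, of the form in Theorem~\ref{thm:hard}, such that $\OPT\le m-(1-\alpha)$, and $\OPT=m$ if $\alpha=1$.
\end{lemma}

\begin{lemma}\label{lem:walk}
It is \PSPACE-hard to distinguish walk games of value $1$ from those of value at most $1/2$.
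\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The two lemmas give the first statement. Now run a $(1-\eps)$-approximation with $\eps=1/(8m)$ on a randomly drawn profile. Its expected welfare is at least $m-1/8$ in one case and at most $m-1/2$ in the other. The welfare always lies in $[0,m]$, so $O(m^2)$ independent runs distinguish the cases with probability at least $2/3$. This proves (i).

For (ii), recall that the randomized Exponential Time Hypothesis rules out randomized $2^{o(b)}$-time algorithms for 3-SAT on $b$ variables. Such a formula has $O(b^3)$ distinct clauses, so the reduction maps it to an instance with $N=O(b^{C})$ for an absolute constant $C$. With $c=1/(2C)$, an algorithm as in (ii) would decide satisfiability in time $2^{O(\sqrt b\log b)}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:embed}}

We represent the walk by a chain of displacements: a player whose own item has been taken must take the item of a successor.

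\medskip\noindent\textbf{The instance.}
There is an item $u$ for each node $u\ne s$, and a spare item $\bar u$ for each guarded node $u$. There are two kinds of players.
\begin{itemize}
\item Each node $u\ne\top$ has a \emph{node player} with the deterministic valuation $\min\{1,\sum_{j\in J_u}x_j\}$. The set $J_u$ consists of the out-neighbors of $u$, together with the items $u$ and $\bar u$ if they exist.
\item Each coin $r_t$ has a \emph{coin player} whose type is $r_t$. For every node $u$ whose guard involves $r_t$, this player \emph{requests} $\bar u$ if $u$ is open, and requests $u$ if $u$ is closed. The valuation is the total amount received of the requested items, so we may take $B=m$.
\end{itemize}
The node players of stage $0$ arrive first, then coin player $1$, then the node players of stage $1$, and so on. Within a stage, node players arrive in topological order. When node player $u$ arrives, exactly the coins $r_1,\dots,r_{\st(u)}$ have been revealed.

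The number $m$ of items equals the number of node players plus the number of guarded nodes. Hence the welfare is $m$ if every node player gets value $1$ and every request is met in full.

\medskip\noindent\textbf{If $\alpha=1$ then $\OPT=m$.}
Fix a strategy that always wins, and meet all requests. If $u$ is on the walk, give node player $u$ the item of the next node on the walk. Otherwise give this player item $u$ if $u$ is open, and item $\bar u$ if $u$ is closed. These decisions can be made online, because all in-neighbors of $u$ arrive before $u$.

No item is used twice. Item $u$ goes to a coin player if $u$ is closed, to its predecessor if $u$ is on the walk (and so is open), and to node player $u$ otherwise. Item $\bar u$ goes to a coin player if $u$ is open, and to node player $u$ otherwise. So the welfare is always $m$, which is the largest possible.

\medskip\noindent\textbf{The bound $\OPT\le m-(1-\alpha)$.}
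Let $h(u)\in[0,1]$ be the smallest probability of losing from $u$, as a function of $r_1,\dots,r_{\st(u)}$. Then $h(s)=1-\alpha$ and $h(\top)=0$. If $u\ne\top$ is closed or has no outgoing arc, then $h(u)=1$. At all other nodes, backward induction gives
\begin{equation}\label{eq:bellman}
h(u)=\min_{w:\,u\to w}\E\big[h(w)\mid r_1,\dots,r_{\st(u)}\big].
\end{equation}

Fix any policy. For an arc $u\to w$, let $x_{uw}$ be the amount of item $w$ given to node player $u$. Let $\out(u)=\sum_{w:\,u\to w}x_{uw}$. Let $\inn(w)=\sum_{u:\,u\to w}x_{uw}$ for $w\ne s$, and set $\inn(s)=1$. For a guarded node $u$, let $\chi(u)\in[0,1]$ be the unmet part of the request associated with $u$. For other nodes let $\chi(u)=0$. Define
\[
\loss(u)=1-(\text{value obtained by node player }u)+\chi(u)\ \ge\ 0 .
\]
The welfare of the policy is $m-\sum_{u\ne\top}\loss(u)$.

If $u$ is closed, then item $u$ is requested, so $\inn(u)\le\chi(u)\le\loss(u)$. If $u\neq\top$ is open, then node player $u$ gets at most $1-\inn(u)$ of item $u$ and at most $\chi(u)$ of item $\bar u$, where an item that does not exist counts as zero. This player's value is then at most $1-\inn(u)+\chi(u)+\out(u)$, so $\inn(u)\le\loss(u)+\out(u)$. In both cases, \eqref{eq:bellman} and $0\le h\le1$ give
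\[
\inn(u)\,h(u)\ \le\ \loss(u)+\sum_{w:\,u\to w}x_{uw}\,\E\big[h(w)\mid r_1,\dots,r_{\st(u)}\big].
\]
The policy is online, so $x_{uw}$ is a function of $r_1,\dots,r_{\st(u)}$. Taking expectations and summing over $u\ne\top$ gives
\[
\sum_{u\ne\top}\E[\inn(u)\,h(u)]\ \le\ \sum_{u\ne\top}\E[\loss(u)]+\sum_{w\ne s}\E[\inn(w)\,h(w)].
\]
Cancelling common terms and using $h(\top)=0$ leaves $1-\alpha=h(s)\le\sum_{u\ne\top}\E[\loss(u)]$. \qed

\subsection{Proof of Lemma~\ref{lem:walk}}

We reduce from deciding a quantified Boolean formula $\mathsf Q_1z_1\cdots\mathsf Q_bz_b\,\varphi$, where $\varphi$ is a CNF formula with at most three literals per clause. We may assume that every variable occurs at most three times. To arrange this, replace the occurrences of each variable $z$ by new variables $z',z'',\dots$, quantify these existentially in the innermost position, and add the cycle of implications $z\to z'\to z''\to\dots\to z$.

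We first recall the protocol of Shen~\cite{She92}, with the parameters we need. We then implement it as a walk game.

\medskip\noindent\textbf{The polynomials.}
Let $R=b+b(b+1)/2$, and let $\F$ be a field of prime order $q$ with $6R\le q\le12R$. Write each literal as $z_i$ or $1-z_i$. For the clauses $e=1,\dots,K$, let $C_e=1-\prod(1-\lambda)$, with the product over the literals $\lambda$ of clause $e$. The polynomial $P=\prod_eC_e$ agrees with $\varphi$ on $\{0,1\}^b$ and has degree at most $3$ in each variable.

Consider the sequence of $R$ operators
\[
\mathsf Q_1,\mathsf L_1,\quad \mathsf Q_2,\mathsf L_1,\mathsf L_2,\quad\dots,\quad \mathsf Q_b,\mathsf L_1,\dots,\mathsf L_b ,
\]
and let $\nu(t)$ be the subscript of the $t$th one. Define $o_t(z,A,B)$ to be $AB$ if this operator is a universal quantifier, $A+B-AB$ if it is an existential quantifier, and $(1-z)A+zB$ if it is a linearization $\mathsf L$. Set $P_R=P$ and
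\[
P_{t-1}=o_t\big(z_{\nu(t)},\ P_t|_{z_{\nu(t)}=0},\ P_t|_{z_{\nu(t)}=1}\big).
\]
A linearization preserves the values at Boolean points, reduces the degree in its own variable to at most $1$, and raises no other degree. Each quantifier is therefore applied to a multilinear polynomial, and produces degrees at most $2$. Hence every $P_t$ has degree at most $3$ in each variable. The polynomial $P_0$ is the constant $1$ if the formula is true, and $0$ otherwise.

\medskip\noindent\textbf{The protocol.}
The coins $r_1,\dots,r_R$ are uniform in $\F$. Let $\bz^0=\zero$, and let $\bz^t$ be $\bz^{t-1}$ with coordinate $\nu(t)$ set to $r_t$. The prover maintains a claimed value $c_t$ for $P_t(\bz^t)$, starting with $c_0=1$. In round $t$, knowing $r_1,\dots,r_{t-1}$, the prover must name a univariate polynomial $f$ over $\F$ of degree at most $3$ with
\begin{equation}\label{eq:check}
o_t\big(z^{t-1}_{\nu(t)},f(0),f(1)\big)=c_{t-1}.
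\end{equation}
Then $r_t$ is revealed and $c_t=f(r_t)$. The prover wins if $c_R=P(\bz^R)$.

Let $f^*_t$ be the univariate polynomial obtained from $P_t$ by fixing all variables except $z_{\nu(t)}$ as in $\bz^{t-1}$. For $f=f^*_t$, the left side of \eqref{eq:check} is $P_{t-1}(\bz^{t-1})$, and $f(r_t)=P_t(\bz^t)$. So if the formula is true, naming $f^*_t$ in every round always wins.

If the formula is false, then $c_0$ is wrong. Whenever $c_{t-1}$ is wrong, \eqref{eq:check} forces $f\ne f^*_t$, and then $c_t$ is correct with probability at most $3/q$. So the prover wins with probability at most $3R/q\le1/2$.

\medskip\noindent\textbf{The graph.}
A \emph{link} from $u$ to $w$ under a list of guards is a path from $u$ to $w$ through new nodes of stage $\st(u)$, one for each guard in the list. Apart from these interior nodes, the graph has
\begin{itemize}[nosep]
\item a claim node $[t,c]$ of stage $t$, for $0\le t\le R$ and $c\in\F$;
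\item a message node $(t,f)$ of stage $t$, for $1\le t\le R$ and each $f$ of degree at most $3$;
\item a test node $\langle e,c,\mu\rangle$ of stage $R$, for $0\le e\le K$ and $c,\mu\in\F$;
\item the goal $\top$, of stage $R$.
\end{itemize}
The start is $[0,1]$. We connect the nodes as follows.
\begin{enumerate}
\item If operator $t$ is a quantifier, then $o_t$ ignores its first argument. We add an arc from $[t-1,c]$ to $(t,f)$ whenever $o_t(0,f(0),f(1))=c$. If operator $t$ is a linearization, then $z^{t-1}_{\nu(t)}$ is the coin $r_{t'}$, where $t'<t$ is the last earlier round with $\nu(t')=\nu(t)$. For each $\rho$ with $o_t(\rho,f(0),f(1))=c$, we link $[t-1,c]$ to $(t,f)$ under the guard $r_{t'}=\rho$.
\item For each $\rho\in\F$, we link $(t,f)$ to $[t,f(\rho)]$ under the guard $r_t=\rho$.
\item We add an arc from $[R,c]$ to $\langle0,c,1\rangle$. Each coordinate of $\bz^R$ is a specific coin. For each assignment $\boldsymbol\rho$ of field elements to the variables of clause $e$, we link $\langle e-1,c,\mu\rangle$ to $\langle e,c,\mu\,C_e(\boldsymbol\rho)\rangle$ under the at most three guards saying that $\bz^R$ agrees with $\boldsymbol\rho$. Finally, we add an arc from each $\langle K,c,c\rangle$ to $\top$.
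\end{enumerate}
The graph is acyclic and has size $\poly(R,q,K)$, which is polynomial in the size of the formula.

Consider a walker who avoids closed nodes. On leaving $[t-1,c]$, the walker knows only $r_1,\dots,r_{t-1}$ and commits to a polynomial $f$. The available choices are exactly those satisfying \eqref{eq:check} with $c_{t-1}=c$. The next claim node is then necessarily $[t,f(r_t)]$. From $[R,c]$, the only open route leads to $\langle K,c,P(\bz^R)\rangle$, and it continues to $\top$ exactly when $c=P(\bz^R)$. So the value of the game equals the prover's best probability of winning. This is $1$ for true formulas and at most $1/2$ for false ones. \qed

\end{document}
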